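\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{informal}{Informal Theorem}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}\ }
\newcommand{\prof}{\mathbf{x}}
\newcommand{\Anch}{\mathsf{A}}
\newcommand{\Trim}{\mathsf{T}}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}

\title{A 3.134-Approximation for Strategyproof Two-Facility Location\\
in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider randomized mechanisms that place two facilities in a metric space
without using payments. Each agent reports a location and is served by the
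closer facility. The mechanism must make truthful reporting optimal in
expectation while keeping the total distance small. The best known
approximation ratios are $4$ on general metric spaces (Lu, Sun, Wang, and Zhu,
2010), $11/3$ on Ptolemaic spaces (Ma and Peng, 2026), and
$(74+4\sqrt3)/23\approx3.519$ on the line (Jia, 2026).

We improve all three with one mechanism. The \emph{Trimmed Proportional}
mechanism is strategyproof and has approximation ratio at most
$4-\sqrt3/2\approx3.134$ on every metric space. It opens one facility at a
uniformly random anchor agent and draws the other according to distance from
the anchor, after reducing the weights of nearby agents. An agent can gain by
lying when someone else is the anchor, but we show that she loses at least as
much in the event that she is the anchor herself. This argument applies to a
whole family of weight functions. No member of the family has ratio below $3$,
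so our choice is within $0.134$ of the best one.
\end{abstract}

\section{Introduction}

In a facility location game, $n$ agents hold private locations in a metric
space. A planner collects their reports and decides where to build, and each
agent then travels to the closest facility. The planner's objective is the
social cost, the total distance traveled. Payments are unavailable, so the
placement rule alone must be \emph{strategyproof}: no false report may lower an
agent's expected distance. \citet{PT09} asked how well such rules can
approximate the optimal social cost.

With one facility, a median is both strategyproof and optimal on the line
\citep{Moulin80,PT09}. In any metric space, building at the report of a
uniformly random agent is strategyproof and has ratio at most $2$
\citep{AFPT09}.

With two facilities, deterministic strategyproof mechanisms have ratio
$\Omega(n)$ already on the line \citep{LSWZ10,FT14}. The randomized
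\emph{Proportional} mechanism of \citet{LSWZ10} has ratio $4$ on general metric
spaces. \citet{MP26} were the first to go below $4$. They mix Proportional with
the \emph{Global Pair} mechanism, which samples a pair of agents in proportion
to their distance, and obtain ratio $11/3$ on Ptolemaic spaces. They also raise
the lower bound from $1.045$ \citep{LWZ09} to $(1+\sqrt2)/2$. Independently,
\citet{Jia26} studied the same mixtures and proved that on the line the best one
has ratio exactly $(74+4\sqrt3)/23\approx3.519$. Related mechanisms give
constant ratios for three facilities on the line \citep{AMS26,Jia26}.

\citet{MP26} identify two limits of the mixture approach. No fixed mixing weight
gives a ratio below $(74+4\sqrt3)/23$, and Global Pair can be manipulated on some
non-Ptolemaic spaces. To our knowledge, $4$ has remained the best ratio for
general metric spaces.

\subsection{Our contribution and techniques}

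We give a mechanism that overcomes both limits.

\begin{informal}[Theorem~\ref{thm:main}]
On every metric space, the Trimmed Proportional mechanism is strategyproof and
has approximation ratio at most $4-\sqrt3/2<3.134$.
\end{informal}

\begin{center}
\begin{tabular}{llc}
\toprule
Domain & Previous upper bound & This paper\\
\midrule
Line & $3.519$ \citep{Jia26} & $3.134$\\
Euclidean and Ptolemaic spaces & $3.667$ \citep{MP26} & $3.134$\\
All metric spaces & $4$ \citep{LSWZ10} & $3.134$\\
\bottomrule
\end{tabular}
\end{center}

As in the Proportional mechanism, the first facility goes to a uniformly random
\emph{anchor}. An agent at distance $u$ from the anchor then receives the second
facility with probability $\varphi(u/s)/n$. Here $\varphi$ is a fixed weight
function, and the scale $s$ is chosen to make the probabilities sum to one. The
choice $\varphi(z)=z$ gives Proportional. Our weight function is $0$ up to
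$z=1/2$, rises linearly to $1$ at $z=1$, and equals $z$ from there on. The
mechanism thus avoids spending the second facility next to the first.

The main obstacle is incentives. The truthfulness proofs of \citet{LSWZ10} and
\citet{AMS26} treat each anchor separately. Our mechanism is \emph{not} truthful
for each anchor, because an agent with a reduced weight may profit by moving
away from the anchor. However, a liar also suffers when she is the anchor, since
the first facility then misses her true location. We use this loss to pay for
her gains at all the other anchors.

\begin{informal}[Theorem~\ref{thm:sp}]
Under mild regularity conditions, if $\varphi(z)$ is nondecreasing and
$(1+\varphi(z))/z$ is nonincreasing, then the mechanism with weight function
$\varphi$ is strategyproof on every metric space.
\end{informal}

For the approximation ratio we condition on the anchor and split the agents into
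two optimal clusters, following \citet{LSWZ10} and \citet{MP26}. The new
ingredient is a bound on the conditional cost that is linear in the agents'
optimal costs (Theorem~\ref{thm:anchor}). Finally, we show that changing the
weight function cannot gain much more.

\begin{informal}[Theorem~\ref{thm:lb}]
Every mechanism in this family has approximation ratio at least $3$, even on the
line.
\end{informal}

\section{Preliminaries}

Let $(\Omega,d)$ be a metric space and $N=\{1,\dots,n\}$ the set of agents. A
\emph{profile} is a vector $\prof=\langle x_1,\dots,x_n\rangle\in\Omega^n$. In
profiles on the line, $0^m$ and $1^m$ stand for $m$ agents at $0$ and at $1$. We
write $t_+=\max\{t,0\}$.

A \emph{mechanism} $f$ assigns to each profile a distribution over facility
pairs $(\ell_1,\ell_2)\in\Omega^2$. The cost of an agent located at $x$ and the
social cost are
\[
 \cost(f(\prof),x)=\mathbb{E}_{(\ell_1,\ell_2)\sim f(\prof)}
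   \bigl[\min\{d(x,\ell_1),d(x,\ell_2)\}\bigr],
 \qquad
 \SC(f,\prof)=\sum_{i\in N}\cost(f(\prof),x_i).
\]
Let $\OPT(\prof)$ be the infimum of the social cost over all facility pairs. The
\emph{approximation ratio} of $f$ is the least $\rho$ such that
$\SC(f,\prof)\le\rho\OPT(\prof)$ for all $n$ and all $\prof\in\Omega^n$.

\begin{definition}[Strategyproofness]
A mechanism $f$ is \emph{strategyproof} if
$\cost(f(\prof),x_i)\le\cost(f(y,\prof_{-i}),x_i)$ for all profiles $\prof$,
agents $i$, and reports $y\in\Omega$.
\end{definition}

\begin{definition}[Admissible weight function]\label{def:adm}
A function $\varphi\colon[0,\infty)\to[0,\infty)$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\varphi(0)=0$, and $\varphi$ is continuous, nondecreasing,
unbounded, and strictly increasing wherever it is positive;
\item[(ii)] $(1+\varphi(z))/z$ is nonincreasing on $(0,\infty)$.
\end{enumerate}
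\end{definition}

\section{The Trimmed Proportional Mechanism}

We first define a family of mechanisms and single out one member.
Section~\ref{sec:sp} proves that the whole family is strategyproof, and
Section~\ref{sec:approx} bounds the ratio of that member.

\begin{definition}[Anchored mechanism]\label{def:anch}
Let $\varphi$ be admissible. If all reports are equal, the \emph{anchored
mechanism} $\Anch_\varphi$ builds both facilities at that point. Otherwise it
draws an anchor $a\in N$ uniformly and finds the \emph{scale} $s>0$ satisfying
\begin{equation}\label{eq:scale}
 \sum_{j\in N}\varphi\bigl(d(x_a,x_j)/s\bigr)=n .
\end{equation}
It then draws $b\in N$ with probability $\varphi(d(x_a,x_b)/s)/n$ and builds at
$x_a$ and $x_b$.
\end{definition}

The left side of \eqref{eq:scale} is continuous in $s$ and strictly decreasing
while positive. It tends to $\infty$ as $s\to0$ and to $0$ as $s\to\infty$.
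Hence the scale exists and is unique. Moreover, increasing one of the distances
$d(x_a,x_j)$ cannot decrease the scale.

\begin{definition}[Trimmed Proportional mechanism]
The \emph{Trimmed Proportional} mechanism is $\Trim=\Anch_\tau$, where
\[
 \tau(z)=\begin{cases}
   0, & 0\le z\le 1/2,\\
   2z-1, & 1/2\le z\le1,\\
   z, & z\ge1.
 \end{cases}
\]
\end{definition}

On the three pieces, $(1+\tau(z))/z$ equals $1/z$, $2$, and $1+1/z$, so $\tau$ is
admissible. For this function \eqref{eq:scale} is piecewise linear in $1/s$ and
can be solved by sorting its breakpoints.

\xhdr{Comparison with the Proportional mechanism.}
Consider $\langle0^m,\varepsilon,1\rangle$ with $\varepsilon=m^{-2}$, the profile
that \citet{MP26} use to show tightness of $11/3$. The optimum is $\varepsilon$,
and Proportional pays about $4\varepsilon$. Half of this comes from rare
outcomes that build at $0$ and $\varepsilon$ and abandon the agent at $1$. Under
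$\Trim$, an anchor at $0$ or $\varepsilon$ has scale about $1/m$, far above
$\varepsilon$. For large $m$ those outcomes never occur, and the cost is about
$2\varepsilon$.

Trimming does destroy truthfulness for a fixed anchor. On the profile
$\langle0,1,3\rangle$ with the anchor at $0$, the agent at $1$ lowers her
conditional cost from $108/135$ to $107/135$ by reporting $6/5$.

\subsection{Truthfulness of anchored mechanisms}\label{sec:sp}

\begin{theorem}\label{thm:sp}
For every admissible $\varphi$, the mechanism $\Anch_\varphi$ is strategyproof on
every metric space.
\end{theorem}

The idea is to bound the liar's gain at each other anchor by a nondecreasing
function of that anchor's distance from her report. When she is the anchor, the
second draw favors distant agents, and the same function bounds her loss from
below.

\begin{proof}
Let agent $i$ be located at $x$ and report $y$, and put $r=d(x,y)$. If the other
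reports all coincide, the truthful profile has at most two distinct points.
Since $\varphi(0)=0$, each of them receives a facility, and her truthful cost is
zero. So assume that the other reports do not all coincide. Scales are then
defined at both profiles.

For $j\ne i$ let $u_j=d(x,x_j)$ and $v_j=d(y,x_j)$, and set $u_i=r$ and $v_i=0$.
Define the nondecreasing function
\[
 h(v)=\min\{r,(v-r)_+\}.
\]
Conditional on anchor $a$, let $\Gamma_a/n$ be her expected cost when truthful
minus her expected cost when reporting $y$. The anchor is uniform, so we must
show that $\sum_a\Gamma_a\le0$.

\xhdr{Another agent is the anchor.}
We claim that
\begin{equation}\label{eq:gain}
 \Gamma_a\le h(v_a)\qquad\text{for every }a\ne i .
\end{equation}
Write $u=u_a$ and $v=v_a$. Let $s$ and $s'$ be the scales of anchor $a$ before
and after the misreport, and let $g_j$ and $g'_j$ be the corresponding summands
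of \eqref{eq:scale}. Then
\[
 \Gamma_a=\sum_{j\ne i}(g_j-g'_j)\min\{u,u_j\}-g'_i\min\{u,r\}.
\]
If $v\le u$, then $s'\le s$. Hence $g'_j\ge g_j$ for all $j\ne i$, and
$\Gamma_a\le0$.

If $v>u$, then $s'\ge s$. The differences $g_j-g'_j$ for $j\ne i$ are
nonnegative and sum to $g'_i-g_i$. Therefore
\[
 \Gamma_a\le(g'_i-g_i)u-g'_i\min\{u,r\},
\]
which is nonpositive when $u\le r$. Suppose that $u>r$. Admissibility gives
\[
 g'_i=\varphi(v/s')\le\varphi(v/s)\le\frac vu(1+g_i)-1 .
\]
Using this bound and then $v\le u+r$, we obtain
\[
 \Gamma_a\le g'_i(u-r)-g_iu
 \le g_i\,\frac{v(u-r)-u^2}{u}+(v-u)\,\frac{u-r}{u}
 \le v-u .
\]
Finally, $v-u\le r$ and $v-u\le v-r$, so $v-u\le h(v)$. This proves
\eqref{eq:gain}.

\xhdr{Agent $i$ is the anchor.}
Her truthful cost is now zero. After the misreport, let $s'$ be her scale and
let $q_j=\varphi(v_j/s')$, so that $\sum_jq_j=n$. Since $u_j\ge(v_j-r)_+$,
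\[
 -\Gamma_i=\sum_{j\in N}q_j\min\{r,u_j\}\ge\sum_{j\in N}q_jh(v_j).
\]
Both $q_j$ and $h(v_j)$ are nondecreasing functions of $v_j$. This gives
Chebyshev's sum inequality:
\[
 \sum_{j\in N}q_jh(v_j)-\sum_{j\in N}h(v_j)
 =\frac1{2n}\sum_{j,k\in N}(q_j-q_k)\bigl(h(v_j)-h(v_k)\bigr)\ge0 .
\]
Thus $\Gamma_i\le-\sum_jh(v_j)$. Adding \eqref{eq:gain} over all $a\ne i$
completes the proof.
\end{proof}

\subsection{Approximation analysis by a fixed-anchor bound}\label{sec:approx}

Fix a profile $\prof$ whose locations are not all equal, and any facility pair
$(\ell_1,\ell_2)$. Assign each agent to a nearest one of these two facilities,
obtaining clusters $L_1,L_2$ of sizes $n_1,n_2$. Let $c_j$ be the distance from
agent $j$ to her assigned facility, and put
\[
 C_1=\sum_{j\in L_1}c_j,\qquad C_2=\sum_{j\in L_2}c_j,\qquad
 \eta=1-\frac{\sqrt3}{2}=0.13397\ldots
\]

\begin{theorem}[Fixed-anchor bound]\label{thm:anchor}
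Conditional on an anchor $a\in L_1$, the expected social cost of $\Trim$ is at
most
\[
 (n_1+\eta n)\,c_a+2C_1+3C_2 .
\]
The symmetric bound holds for an anchor in $L_2$.
\end{theorem}

Fix $a\in L_1$. Rescaling the metric does not change any selection probability,
so we may assume that the scale of $a$ is $1$. Write
\[
 u_j=d(x_a,x_j),\qquad g_j=\tau(u_j),\qquad c=c_a,\qquad e=d(x_a,\ell_2).
\]
Then $\sum_jg_j=n$ and $e\ge c$. Define also
\[
 \alpha=\frac{n_1}{n},\qquad
 P=\frac1n\sum_{b\in L_1}g_b,\qquad
 V=\sum_{k\in L_2}u_k,\qquad
 \nu=\begin{cases}1-P,&e\ge1,\\ 1-\alpha,&e<1.\end{cases}
\]
Here $P$ is the probability that the second agent lies in the anchor's own
cluster, and $V$ is the cost of serving the other cluster from the anchor.

We need three lemmas. The first bounds the cost of $L_2$ when the second draw
misses it.

\begin{lemma}\label{lem:miss}
We have $V\le n\nu+C_2$.
\end{lemma}

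\begin{proof}
If $e<1$, then $u_k\le e+c_k\le1+c_k$ for $k\in L_2$, and we sum over $k$. If
$e\ge1$, then $u_k=g_k$ whenever $u_k\ge1$. For $k\in L_2$ with $u_k<1$, the
bound $\tau(z)\ge2z-1$ on $[0,1]$ gives
$u_k-g_k\le1-u_k\le e-u_k\le c_k$. Summing yields the stronger estimate
\begin{equation}\label{eq:V}
 V\le n(1-P)+C^-,\qquad\text{where }C^-=\sum_{k\in L_2:\,u_k<1}c_k\le C_2 .
\end{equation}
\end{proof}

The second lemma bounds the cost of $L_2$ when the second draw lands in it. For
$b\in L_2$ this cost is $K_b=\sum_{k\in L_2}\min\{u_k,d(x_b,x_k)\}$.

\begin{lemma}\label{lem:hit}
We have $\frac1n\sum_{b\in L_2}g_b(K_b-C_2)\le2C_2$.
\end{lemma}

\begin{proof}
Let $\delta_b=K_b-C_2$. Routing each agent of $L_2$ through $\ell_2$, or serving
all of them from the anchor, gives
\begin{equation}\label{eq:delta}
 \delta_b\le n_2\min\{e,c_b\},\qquad \delta_b\le V-C_2 .
\end{equation}
If $e<1$, then $g_b\le u_b\le e+c_b$ implies
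\[
 g_b\delta_b\le n_2(e+c_b)\min\{e,c_b\}\le2n_2ec_b\le2nc_b ,
\]
and the lemma follows. If $C_2\ge n/2$, then Lemma~\ref{lem:miss} gives
$\delta_b\le n\le2C_2$, and the lemma follows from $\sum_bg_b=n$.

Assume now that $e\ge1$ and $C_2<n/2$. We claim that
\begin{equation}\label{eq:udelta}
 u_b\delta_b\le2Vc_b\qquad\text{for every }b\in L_2 .
\end{equation}
This is clear if $\delta_b\le0$. Otherwise, summing $u_b\le u_k+c_k+c_b$ over
$k\in L_2$ gives $n_2u_b\le V+C_2+n_2c_b$. Multiplying by $\delta_b$ and using
both parts of \eqref{eq:delta}, we get
\[
 n_2u_b\delta_b\le(V+C_2)\,n_2c_b+n_2c_b\,(V-C_2)=2n_2Vc_b ,
\]
as claimed.

If $u_b\ge1$, then $g_b=u_b$ and we apply \eqref{eq:udelta}. If $u_b<1$, then
$g_b\le1$, so $g_b\delta_b\le nc_b$. By \eqref{eq:V} we have $V\le n+C^-$.
Therefore
\[
 \frac1n\sum_{b\in L_2}g_b\delta_b
 \le C^-+2\Bigl(1+\frac{C^-}{n}\Bigr)(C_2-C^-)
 \le2C_2-C^-\Bigl(1-\frac{2C_2}{n}\Bigr)\le2C_2 .\qedhere
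\]
\end{proof}

The third lemma is where trimming helps. A second draw inside $L_1$ harms $L_2$,
but it helps $L_1$ if the selected agent is closer to $\ell_1$ than the anchor
is. The lemma bounds the net effect. Its proof is a scalar calculation, given in
Appendix~\ref{app:own}.

\begin{lemma}\label{lem:own}
We have $\sum_{b\in L_1}g_b\bigl[\nu-\alpha(c-c_b)_+\bigr]\le C_1+\eta nc$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
Route the agents of $L_1$ through $\ell_1$. If the second agent $b$ is in $L_2$,
the social cost is at most $C_1+n_1c+K_b$. If $b\in L_1$, it is at most
\[
 C_1+n_1\min\{c,c_b\}+V\le C_1+n_1c+C_2+n\bigl[\nu-\alpha(c-c_b)_+\bigr]
\]
by Lemma~\ref{lem:miss}. Agent $b$ is drawn with probability $g_b/n$, so the
conditional expected cost is at most
\[
 C_1+n_1c+C_2+\frac1n\sum_{b\in L_2}g_b(K_b-C_2)
 +\sum_{b\in L_1}g_b\bigl[\nu-\alpha(c-c_b)_+\bigr].
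\]
Lemmas~\ref{lem:hit} and~\ref{lem:own} bound the last two terms by $2C_2$ and
$C_1+\eta nc$.
\end{proof}

Averaging over the anchor gives the main result.

\begin{theorem}\label{thm:main}
On every metric space, the Trimmed Proportional mechanism is strategyproof, and
every profile $\prof$ satisfies
\[
 \SC(\Trim,\prof)\le\Bigl(4-\frac{\sqrt3}{2}\Bigr)\OPT(\prof).
\]
\end{theorem}

\begin{proof}
Strategyproofness follows from Theorem~\ref{thm:sp}. If all locations are equal,
the social cost is zero. Otherwise, summing Theorem~\ref{thm:anchor} over all
anchors gives
\begin{align*}
 n\SC(\Trim,\prof)
 &\le(n_1+\eta n)C_1+n_1(2C_1+3C_2)+(n_2+\eta n)C_2+n_2(2C_2+3C_1)\\
 &=(3+\eta)\,n\,(C_1+C_2).
\end{align*}
The pair $(\ell_1,\ell_2)$ was arbitrary, so we may take the infimum of
$C_1+C_2$.
\end{proof}

\section{A Lower Bound on the Approximation Ratio of Any Anchored Mechanism}

We now bound what could be gained from a sharper analysis of $\Trim$ or from a
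different weight function. Both arguments start from the profiles
$\langle0^M,1^m,2\rangle$, which \citet{MP26} use against their mixtures.
Facilities at $0$ and $1$ serve such a profile at cost $1$.

\begin{proposition}\label{prop:lb}
On the line, $\Trim$ has approximation ratio at least $82/27\approx3.037$.
\end{proposition}

\begin{proof}
Take $M=2m$, so that $n=3m+1$. An anchor at $0$ or $1$ has scale at most $1$, so
its second draw is proportional to distance. The conditional costs are
$3m/(m+2)$ and $4m/(2m+1)$, respectively. The anchor at $2$ has scale
$6m/(4m+1)$. It selects location $0$ with probability $(8m+2)/(3n)$, at cost
$m$, and location $1$ with probability $(m+1)/(3n)$, at cost $2m$. The expected
social cost is therefore
\[
 \frac1n\left[\frac{6m^2}{m+2}+\frac{4m^2}{2m+1}+\frac{m(10m+4)}{3n}\right]
 \longrightarrow2+\frac23+\frac{10}{27}=\frac{82}{27}.\qedhere
\]
\end{proof}

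\begin{theorem}\label{thm:lb}
For every admissible $\varphi$, the mechanism $\Anch_\varphi$ has approximation
ratio at least $3$ on the line.
\end{theorem}

\begin{proof}
Suppose that the ratio is $\rho<3$. We first show that $\varphi$ grows
sublinearly. Fix $R\in(1,2)$ with $1+R>\rho$, and then $m\ge2$ with
$m(1+R)/(m+R)>\rho$. On $\langle0^M,1^m,2\rangle$ with $n=M+m+1$, an anchor at
$0$ has scale $1/z_n$, where
\[
 m\varphi(z_n)+\varphi(2z_n)=n .
\]
The sequence $z_n$ increases to infinity. For large $n$ put
$R_n=\varphi(2z_n)/\varphi(z_n)$. The conditional cost of this anchor is
$m(1+R_n)/(m+R_n)$, which is increasing in $R_n$. The anchor lies at $0$ with
probability tending to $1$, so $R_n\le R$ for all large $n$. For such $n$ and
$z\in[z_n,z_{n+1}]$,
\[
 \varphi(2z)\le\varphi(2z_{n+1})\le\varphi(2z_n)+1\le R\varphi(z)+1 .
\]
Fix $R'\in(R,2)$. Since $\varphi$ is unbounded, $\varphi(2z)\le R'\varphi(z)$ for
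all large $z$.

Now let $D=2^p$ for an integer $p\ge1$, and consider $\langle0^M,1,D\rangle$. Its
optimum is at most $1$. As $M\to\infty$, the scale of an anchor at $0$ tends to
zero, so this anchor eventually selects location $1$ with probability at least
$1/(1+(R')^p)$. That outcome costs $2^p-1$. Hence $\rho\ge(2^p-1)/(1+(R')^p)$ for
every $p$, which is impossible because $R'<2$.
\end{proof}

\section{Conclusion}

Trimming the second draw of the Proportional mechanism gives a strategyproof
two-facility mechanism with ratio at most $4-\sqrt3/2$ on every metric space.
Together with the lower bound of \citet{MP26}, which we do not improve, this
places the optimal ratio in $[(1+\sqrt2)/2,\;4-\sqrt3/2]$, both for the line and
for general metric spaces.

The exact ratio of $\Trim$ lies between $82/27$ and $4-\sqrt3/2$ and remains
open. By Theorem~\ref{thm:lb}, a ratio below $3$ requires leaving the anchored
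family, for example by letting the second draw depend on distances among the
non-anchor agents. It is also open whether balancing incentives across anchors
can give constant ratios for four or more facilities.

\appendix

\section{Proof of Lemma~\ref{lem:own}}\label{app:own}

We keep the notation of Section~\ref{sec:approx}. Our goal is $\Xi\le\eta c$,
where
\[
 \Xi=\frac1n\sum_{b\in L_1}\Bigl(g_b\bigl[\nu-\alpha(c-c_b)_+\bigr]-c_b\Bigr).
\]
Only two geometric facts are needed. First, $u_b\le c+c_b$ for $b\in L_1$, so
$0\le g_b\le\tau(c+c_b)$. Second, $c\le e$, so $\nu=1-P$ whenever $c\ge1$. Note
also that $1/8<2/15<\eta$.

\subsection{Anchors with \texorpdfstring{$c\le1/2$}{c <= 1/2}}

Every $b\in L_1$ satisfies $c_b\ge(1-c)g_b$. Indeed, if $g_b\ge1$, then
$c_b\ge g_b-c\ge(1-c)g_b$. If $0<g_b<1$, then $u_b=(1+g_b)/2$, so
$c_b\ge(1/2-c)+g_b/2\ge(1-c)g_b$. The case $g_b=0$ is trivial.

If $\nu=1-P$, it follows that
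\[
 \Xi\le P(1-P)-(1-c)P=P(c-P)\le c^2/4\le c/8 .
\]
If $\nu=1-\alpha$, the summand for $b$ is at most $(1-\alpha)g_b-c_b$. This is at
most $c-\alpha$ when $g_b\ge1$, and at most $(c-\alpha)g_b$ when $g_b<1$. Hence
$\Xi\le\alpha(c-\alpha)_+\le c^2/4\le c/8$.

\subsection{A reduction to three points for \texorpdfstring{$c>1/2$}{c > 1/2}}

For $\theta\le1$ and $y\ge0$, define
\[
 F_\theta(y)=\tau(c+y)\bigl[\theta-\alpha(c-y)_+\bigr]-y .
\]
On each of the intervals $[0,(1-c)_+]$ and $[(1-c)_+,c]$, the two factors in the
product are affine with nonnegative slopes, so $F_\theta$ is convex there. For
$y\ge c$ we have $F_\theta(y)=\theta(c+y)-y$, which is nonincreasing. Put
\[
 H(\theta)=\max\bigl\{0,\;F_\theta(0),\;F_\theta((1-c)_+),\;F_\theta(c)\bigr\}.
\]
Then every $b\in L_1$ satisfies
\[
 g_b\bigl[\theta-\alpha(c-c_b)_+\bigr]-c_b\le\max\{0,F_\theta(c_b)\}\le H(\theta),
\]
where the term $0$ covers the case of a negative bracket. We sum this over the
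$\alpha n$ agents of $L_1$. Since $P(1-P)\le t^2+(1-2t)P$ for every $t$, we get
\begin{align}
 \Xi&\le\alpha H(1-\alpha) &&\text{if }\nu=1-\alpha,\label{eq:near}\\
 \Xi&\le t^2+\alpha H(1-2t)\quad\text{for all }t\ge0
   &&\text{if }\nu=1-P.\label{eq:far}
\end{align}

\subsection{Completing the proof}

\xhdr{Case 1: $c\ge1$.}
Here $\nu=1-P$, and we take $t=1/4$ in \eqref{eq:far}. We have
$F_{1/2}(c)=0$ and $\alpha F_{1/2}(0)=\alpha c(1/2-\alpha c)\le1/16$. Thus
$\Xi\le1/8\le c/8$.

\medskip
In the remaining cases $1/2<c<1$. With $\kappa=2c-1\in(0,c)$,
\begin{equation}\label{eq:three}
 F_\theta(0)=\kappa(\theta-\alpha c),\qquad
 F_\theta(1-c)=\theta-\alpha\kappa-(1-c),\qquad
 F_\theta(c)=c(2\theta-1).
\end{equation}

\xhdr{Case 2: $1/2<c<1$ and $\nu=1-\alpha$.}
At $\theta=1-\alpha$, the first value in \eqref{eq:three} is
$\kappa(1-\alpha(1+c))$, and the other two equal $c(1-2\alpha)$. Maximizing over
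$\alpha$ in \eqref{eq:near} gives
\[
 \Xi\le\max\Bigl\{\frac{\kappa}{4(1+c)},\,\frac c8\Bigr\}=\frac c8 ,
\]
because $c(1+c)-2\kappa=(1-c)(2-c)\ge0$.

\xhdr{Case 3: $1/2<c<1$ and $\nu=1-P$.}
Put
\[
 w=\alpha\kappa,\qquad t_1=\frac{1-w}{4},\qquad t_2=\frac{1-c+cw}{2},\qquad
 t^*=\max\{w,t_1,t_2\},
\]
and define
\[
 B(t,w)=t^2+(1-2t)w-\frac{c}{\kappa}\,w^2 .
\]
Thus $B(t,w)=t^2+\alpha F_{1-2t}(0)$. For every real $z$,
\begin{equation}\label{eq:diag}
 B(z,z)=z-\frac{3c-1}{2c-1}\,z^2\le\frac{2c-1}{4(3c-1)}\le\eta c .
\end{equation}
The last step is equivalent to $12\eta c^2-(4\eta+2)c+1\ge0$, which holds
because this quadratic has discriminant zero at $\eta=1-\sqrt3/2$.

\emph{Suppose first that $t^*>1/4$.} Take $t=1/4$ in \eqref{eq:far}. By
\eqref{eq:three}, $H(1/2)=\kappa(1/2-\alpha c)_+$. If $\alpha c\ge1/2$, then
$\Xi\le1/16\le c/8$. If $\alpha c<1/2$, then $t_1,t_2\le1/4$, so $w>1/4$. Since
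$c>\kappa$, the function $B(1/4,\cdot)$ decreases on $[1/4,\infty)$. Hence
$\Xi\le B(1/4,w)\le B(1/4,1/4)\le\eta c$ by \eqref{eq:diag}.

\emph{Suppose next that $t^*\le1/4$.} Take $t=t^*$ and $\theta=1-2t^*$. By
\eqref{eq:three},
\[
 F_\theta(0)-F_\theta(1-c)=4(1-c)(t^*-t_1),\qquad
 F_\theta(0)-F_\theta(c)=2(t^*-t_2),\qquad
 F_\theta(c)=c(1-4t^*).
\]
All three quantities are nonnegative, so $H(\theta)=F_\theta(0)$ and
$\Xi\le B(t^*,w)$. If $t^*=w$, then \eqref{eq:diag} finishes the proof. Assume
therefore that $t^*>w$, so that $t^*\in\{t_1,t_2\}$. Expanding and completing the
square,
\begin{align*}
 B(t_1,w)&=\frac1{16}+\frac{3w}{8}-\frac{9-2c}{16\kappa}\,w^2
  =\frac{c}{9-2c}-\frac{9-2c}{16\kappa}\Bigl(w-\frac{3\kappa}{9-2c}\Bigr)^2,\\
 B(t_2,w)&=\frac{(1-c)^2}{4}+\frac{3-c}{2}\,cw-\frac{9-2c}{4\kappa}\,(cw)^2
  =\frac{c}{9-2c}-\frac{9-2c}{4\kappa}\Bigl(cw-\frac{\kappa(3-c)}{9-2c}\Bigr)^2 .
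\end{align*}
For $c\le3/4$, both are at most $c/(9-2c)\le2c/15\le\eta c$.

Finally, let $c>3/4$. We cannot have $t^*=t_2$: the inequality $t_2>w$ gives
$w<(1-c)/(2-c)<1/5$, while $t_2\ge t_1$ gives $w\ge(2c-1)/(2c+1)>1/5$. Hence
$t^*=t_1>w$, and so
\[
 w<\frac15<\frac{3\kappa}{9-2c}.
\]
The formula for $B(t_1,w)$ is increasing in $w$ on this range. It is therefore at
most its value at $w=1/5$, where also $t_1=1/5$. By \eqref{eq:diag},
$\Xi\le B(1/5,1/5)\le\eta c$. \qed

\end{document}
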